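\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\Oh}{\mathcal O}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vol}{\mathrm{vol}}

\title{Optimal Approximation for Source Location\\ and Rooted Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges, in which every vertex has a cost and a connectivity demand of at most $k$. The \textit{Source Location} problem asks for a cheapest set of sources that meets all demands. The best known approximation ratios in terms of $k$ are $\Oh(k)$ for edge-connectivity, $\Oh(k\log k)$ for vertex-connectivity, and $\Oh(\log^2 k)$ when each source supplies one unit [JDA 2013, TCS 2017]. For the related \textit{Rooted Connectivity Augmentation} problem, the best known ratio is $\Oh(\log^2 k)$ [Algorithmica 2012]. The known hardness is only $\Omega(\log k)$, which leads to the following question.
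\begin{center}
\textit{Can these problems be approximated within a factor of $\Oh(\log k)$?}
\end{center}
We show that they can, and we also give exact algorithms for edge-connectivity.
\begin{enumerate}
\item \textbf{Approximation:} Source Location has a $(3\ln k+2)$-approximation for arbitrary edge capacities, vertex capacities, and supplies. Rooted Connectivity Augmentation has a $(6\ln k+4)$-approximation. Both are optimal up to a constant factor unless $\mathrm P=\mathrm{NP}$.
\item \textbf{Exact Algorithms:} Source Location for edge-connectivity can be solved
\begin{enumerate}
\item for arbitrary costs, in polynomial time for every fixed $k$ (previously, for $k\le 3$), and in randomized $2^{\Oh(k^2)}n^{\Oh(1)}$ time, and
\item for unit costs and polynomially bounded capacities, in almost-linear time (previously, with $\Oh(n)$ maximum flows).
\end{enumerate}
\end{enumerate}
Results (1) and (2.a) follow from one structural property. After redundant constraints are removed, each vertex lies inside only $\Oh(k^2)$ of the nearest mincuts that remain.
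\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A service in a network is usually replicated at several sites so that its clients can survive failures. Sites differ in cost, and clients differ in the number of failures they must tolerate. Choosing the sites is the \textit{Source Location} problem, which has been studied since the 1990s \cite{TSSS98,AIMF02,SMF08,KN08,Fuk13,KN17}. In the related \textit{Rooted Connectivity Augmentation} problem \cite{Nut12}, the server is fixed and new edges may be added to the network. Both problems reduce to buying edges that share one endpoint, so we treat them together.

\begin{definition}[Star Augmentation]\label{def:problem}
The input is an undirected graph $G=(V\cup\{s\},E)$ and a set $L$ of \textit{links}, each joining $s$ to a vertex of $V$. Every edge or link $e$ has a positive integer capacity $w(e)$, and every link has a nonnegative cost. Every $v\in V$ has a positive integer capacity $q(v)$ and an integer demand $d(v)\in[0,k]$, where $k\ge1$.

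For $F\subseteq L$, let $\lambda_F(v)$ be the value of a maximum flow from $s$ to $v$ in $G+F$ in which every vertex $u\notin\{s,v\}$ carries at most $q(u)$ units. The set $F$ is \textit{feasible} if $\lambda_F(v)\ge d(v)$ for all $v\in V$. The goal is to find a feasible set of the least cost.
\end{definition}
We assume that $L$ itself is feasible, and write $n=|V|$ and $m=|E|$. An instance with $q(v)\ge k$ for all $v$ is an \textit{edge-connectivity instance}, because its vertex capacities have no effect.

Source Location is the case in which $s$ is isolated in $G$ and each vertex has one link. Buying the link makes the vertex a source, and the capacity of the link is its \textit{supply}. This contains the general model of Kortsarz and Nutov \cite{KN17} and its three main variants: edge-connectivity (supplies $k$ and $q\equiv k$), vertex-connectivity (supplies $k$ and $q\equiv1$), and vertex-connectivity with unit supplies. In Rooted Connectivity Augmentation, all capacities are one. The goal is to add the fewest edges, anywhere in the graph and possibly in parallel, so that each $v$ has $d(v)$ internally disjoint paths to $s$.

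A greedy algorithm approximates Source Location within $1+\ln\sum_v d(v)$ \cite{BKP01,SMF08}. This ratio grows with the network even when all demands are small, so later work sought ratios that depend on $k$ alone. Nutov \cite{Nut12} obtained $\Oh(\log^2k)$ for Rooted Connectivity Augmentation. Fukunaga \cite{Fuk13} obtained $\Oh(k\log k)$ for Source Location with vertex-connectivity. Kortsarz and Nutov \cite{KN17} obtained $\min\{p^*\log k,k\}\cdot\Oh(\log k)$, where $p^*$ is the largest supply, and $\Oh(k)$ for edge-connectivity. To our knowledge, these are still the best bounds. The known reductions from Set Cover \cite{SMF08,Nut12} give only $\Omega(\log k)$ hardness. So the gap is exponential for the two classical variants of Source Location.

\begin{question}\label{q:approx}
Do Source Location and Rooted Connectivity Augmentation in undirected graphs admit an $\Oh(\log k)$-approximation?
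\end{question}

The exact complexity also has a gap. For vertex-connectivity, Source Location is NP-hard already for $k=4$ \cite{IFN07}. For edge-connectivity, it is solvable in polynomial time if all costs are equal or all demands are equal \cite{TSSS98,AIMF02}, or if $k\le3$ \cite{KN08}. It is strongly NP-hard when $k$ is unbounded \cite{SMF08}. We know of neither a polynomial time algorithm nor a hardness result for any fixed $k\ge4$.

\begin{question}\label{q:exact}
Is Source Location for edge-connectivity solvable in polynomial time for every fixed $k$?
\end{question}

\subsection{Our Results}
Our main result answers Question \ref{q:approx} in the affirmative.

\begin{theorem}[Approximation]\label{thm:approx}
Star Augmentation, and hence Source Location, has a deterministic polynomial time $(3\ln k+2)$-approximation algorithm. On edge-connectivity instances, the ratio is at most $2\ln k+1$.
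\end{theorem}

\begin{corollary}\label{cor:rooted}
Rooted Connectivity Augmentation has a deterministic $(6\ln k+4)$-approximation algorithm whose running time is polynomial in $k$ and the size of the graph.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Previous ratio} & \textbf{New ratio}\\ \hline
Source Location, edge-connectivity & $\Oh(k)$ \cite{KN17} & $2\ln k+1$\\
Source Location, vertex-connectivity & $\Oh(k\log k)$ \cite{Fuk13,KN17} & $3\ln k+2$\\
Source Location, unit supplies & $\Oh(\log^2k)$ \cite{KN17} & $3\ln k+2$\\
Rooted Connectivity Augmentation & $\Oh(\log^2k)$ \cite{Nut12} & $6\ln k+4$\\ \hline
\end{tabular}
\caption{Approximation ratios in terms of the maximum demand $k$.}
\end{table}

The structure behind Theorem \ref{thm:approx} also answers Question \ref{q:exact}.

\begin{theorem}[Bounded Demands]\label{thm:exact}
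An edge-connectivity instance of Star Augmentation of size $N$ can be solved optimally
\begin{enumerate}
\item by a deterministic algorithm in $N^{\Oh(k^2)}$ time, and
\item by a randomized algorithm in $2^{\Oh(k^2)}N^{\Oh(1)}$ time, with high probability.
\end{enumerate}
\end{theorem}

For unit costs and arbitrary demands, the fastest algorithm we know of is due to Arata, Iwata, Makino, and Fujishige \cite{AIMF02}. It performs $\Oh(n)$ maximum flow computations. We save a factor of almost $n$.

\begin{theorem}[Unit Costs]\label{thm:unit}
For every fixed $\epsilon>0$, Source Location for edge-connectivity with unit costs and polynomially bounded capacities can be solved deterministically in $\Oh((m+n)^{1+\epsilon})$ time.
\end{theorem}

Logarithmic hardness is due to Sakashita, Makino, and Fujishige \cite{SMF08} for Source Location, and to Nutov \cite{Nut12} for Rooted Connectivity Augmentation. For completeness, we include a short proof of the following form of it.

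\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $\alpha>0$ such that Source Location for edge-connectivity, with $k$ part of the input, is NP-hard to approximate within a factor of $\alpha\ln k$.
\end{theorem}

\begin{remark}
In Definition \ref{def:problem}, a source obeys its own vertex capacity when it serves another vertex, as in \cite{Fuk13,KN17}. We make no claim about the variant in which choosing a vertex as a source also removes its capacity.
\end{remark}

\subsection{Related Works}
Our starting point is Bhanja's sensitivity oracle for Steiner mincut \cite{Bha24}. It groups edges by a common endpoint, discards those whose failure is harmless, and keeps the \textit{nearest} mincut for each remaining edge. These cuts satisfy a uniqueness, a disjoint, and a subset property, and hence form a laminar family. We apply this scheme to the constraints of a covering problem whose links have a common endpoint. The new ingredient is the rule for discarding constraints (Lemma \ref{lem:reduction}). It bounds the \textit{depth} of the resulting family by $k$.

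Several other ingredients are known. Sorting the vertices by demand goes back to \cite{TSSS98,AIMF02}. Mincuts between a vertex and its predecessors appear in the works of Hao and Orlin \cite{HO94} and Kolmogorov \cite{Kol22}. The disjoint property is the argument behind isolating cuts \cite{LP20}. Counting arguments like the one in Lemma \ref{lem:overlap} are used in \cite{Nut12,Fuk13,KN17} for minimal tight sets, at one level of connectivity at a time. Theorem \ref{thm:exact}(2) uses representative families \cite{Mar09,FLPS16}.

Sakashita, Makino, Nagamochi, and Fujishige \cite{SMNF09} proved that minimal deficient sets are subtrees of some tree. Van den Heuvel and Johnson \cite{HJ08} used a greedy rule for hitting such subtrees. For Theorem \ref{thm:unit}, we observe that any Gomory--Hu tree serves as this tree, and we implement the greedy rule efficiently. Almost-linear time algorithms for augmentation with a uniform demand appear in \cite{CHLP23}.

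\subsection{Organization of the Article}
Section \ref{sec:prelim} fixes notation and states the known results that we use. Section \ref{sec:structure} develops the structure of nearest mincuts. Sections \ref{sec:approx}, \ref{sec:exact}, \ref{sec:unit}, and \ref{sec:lower} prove Theorems \ref{thm:approx}, \ref{thm:exact}, \ref{thm:unit}, and \ref{thm:lower}, respectively. Section \ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
Since vertices have capacities, a cut may contain vertices as well as edges.

\begin{definition}[Cut]
A \textit{cut} is a pair $C=(X,X^+)$ with $X\subseteq X^+\subseteq V$. Its \textit{interior} is $\inn(C)=X$, and its \textit{boundary} is $\bd(C)=X^+\setminus X$. Its \textit{capacity} $c(C)$ is the total capacity of the vertices of $\bd(C)$ and of the edges of $G$ between $X$ and $(V\cup\{s\})\setminus X^+$.
\end{definition}
For $F\subseteq L$, let $w_F(C)$ be the total capacity of the links of $F$ that have an endpoint in $\inn(C)$. By the maxflow-mincut theorem,
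\begin{equation}\label{eq:menger}
\lambda_F(v)=\min\{c(C)+w_F(C)\;:\;v\in\inn(C)\}.
\end{equation}
Intersection, union, and containment of cuts are taken componentwise. The difference is $(X,X^+)\setminus(Y,Y^+)=(X\setminus Y^+,\,X^+\setminus Y)$. The following inequalities are standard.

\begin{lemma}[Submodularity and Posimodularity]\label{lem:sub}
For any two cuts $C$ and $C'$,
\begin{enumerate}
\item $c(C)+c(C')\ge c(C\cap C')+c(C\cup C')$, and
\item $c(C)+c(C')\ge c(C\setminus C')+c(C'\setminus C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Encode a cut by a labeling $x$ of $V\cup\{s\}$ that is $2$ on the interior, $1$ on the boundary, and $0$ elsewhere. Intersection and union become pointwise minimum and maximum. The contribution of a vertex to $c$ depends on one label. An edge $(u,v)$ contributes $w(u,v)\max\{|x(u)-x(v)|-1,0\}$, a convex function of the difference of two labels. Both kinds of terms are submodular on all labelings, which gives (1). The labelings $x$ and $2-x$ have the same capacity. So applying submodularity to $x$ and $2-x'$ gives (2).
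\end{proof}

We use three known theorems. Let $H(j)=1+\frac12+\dots+\frac1j$, so that $H(j)\le 1+\ln j$.

\begin{theorem}[Wolsey \cite{Wol82}]\label{thm:wolsey}
Let $g$ be a nondecreasing, submodular, integer-valued function on the subsets of $L$, with $g(\emptyset)=0$. Start with $F=\emptyset$. While $g(F)<g(L)$, add an element with the least cost per unit increase of $g$. The cost of the final set is at most $H(\max_{e}g(\{e\}))$ times the least cost of a set $F$ with $g(F)=g(L)$.
\end{theorem}

\begin{theorem}[Representation of Gammoids \cite{Mar09,KW20}]\label{thm:gammoid}
Given a digraph and a set $Z$ of its nodes, one can assign a vector in $\mathbb Q^{|Z|}$ to every node such that the following holds with probability at least $1-\eta$. For every set $Y$ of nodes, the vectors of $Y$ span a space whose dimension is the maximum number of node-disjoint paths from $Z$ to $Y$. The time is polynomial in $\log(1/\eta)$ and the size of the digraph.
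\end{theorem}

\begin{theorem}[Gomory--Hu Tree \cite{GH61,AKL25}]\label{thm:gh}
Every undirected graph with edge capacities has a weighted tree on the same vertices with the following property. For any two vertices, a lightest edge on the tree path between them splits the tree into the two sides of a mincut for that pair, and its weight is the capacity of this mincut. For a graph of size $N$ with capacities polynomial in $N$, the tree can be computed deterministically in $N^{1+o(1)}$ time.
\end{theorem}

\section{Nearest Mincuts with Bounded Overlap}\label{sec:structure}

\paragraph{Limitations of the existing approaches.}
The algorithms of \cite{BKP01,SMF08} apply Theorem \ref{thm:wolsey} to $\sum_v\min\{d(v),\lambda_F(v)\}$. One link may help every vertex, so the ratio depends on $n$. The algorithms of \cite{Nut12,Fuk13,KN17} instead raise the connectivity by one unit at a time and solve a separate covering problem at each level. Their losses add up over the levels. We handle all levels with one covering problem, after rewriting the constraints so that each link affects only a few of them.

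\subsection{Discarding Redundant Constraints}
Fix a total order $\prec$ on $V$ in which demands are nonincreasing. Thus $u\prec v$ implies $d(u)\ge d(v)$.

\begin{definition}[Deficiency]
Let $\mathcal C(v)$ be the family of cuts whose interior contains $v$ and no vertex $u\prec v$. Let $M(v)$ be a cut of the least capacity in $\mathcal C(v)$. The \textit{deficiency} of $v$ is $\delta(v)=d(v)-c(M(v))$.
\end{definition}

The cuts $M(v)$ may overlap heavily. Consider the edge-connectivity instance on a path $v_1\prec\dots\prec v_n$ with unit edges, all demands equal to $2$, and $s$ isolated. Then $M(v_i)$ has interior $\{v_i,\dots,v_n\}$, so $v_n$ lies in all of these cuts. However, $v_2,\dots,v_n$ have the same deficiency, and the constraint of $M(v_n)$ implies those of $M(v_2),\dots,M(v_{n-1})$. This suggests letting a vertex ignore every cut that contains another vertex of equal or larger deficiency.

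\begin{definition}[Active vertex]
For $v\in V$, let
\[
B(v)=\{u: u\prec v\}\;\cup\;\{u\ne v:\delta(u)\ge\delta(v)\}.
\]
Let $\mathcal D(v)$ be the family of cuts whose interior contains $v$ and is disjoint from $B(v)$. For $F\subseteq L$, let
\[
h_v(F)=\min\{c(C)+w_F(C)\;:\;C\in\mathcal D(v)\}.
\]
The vertex $v$ is \textit{active} if $h_v(\emptyset)<d(v)$. A set $F$ \textit{satisfies} $v$ if $h_v(F)\ge d(v)$.
\end{definition}
By (\ref{eq:menger}), $h_v(F)$ is the value of $\lambda_F(v)$ after $s$ is joined to every vertex of $B(v)$ by an edge of infinite capacity. So $h_v(F)$ can be computed with one maximum flow, and so can $\delta(v)$. Since $\mathcal D(v)\subseteq\mathcal C(v)$, every active vertex $v$ has
\begin{equation}\label{eq:range}
1\;\le\; d(v)-h_v(\emptyset)\;\le\;\delta(v)\;\le\; k .
\end{equation}
The next lemma shows that the discarded constraints are redundant.

\begin{lemma}[\textsc{Reduction Property}]\label{lem:reduction}
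A set $F\subseteq L$ is feasible if and only if it satisfies every active vertex.
\end{lemma}
\begin{proof}
By (\ref{eq:menger}), $h_v(F)\ge\lambda_F(v)$. So a feasible set satisfies every vertex.

Suppose $F$ is not feasible. Call a cut $C$ \textit{violated} if $c(C)+w_F(C)<d(v)$ for some $v\in\inn(C)$. By (\ref{eq:menger}), a violated cut exists. Choose one, $C$, with the fewest interior vertices. Let $v$ be the first vertex of $\inn(C)$ in the order $\prec$. It has the largest demand in $\inn(C)$, so
\[
c(C)+w_F(C)<d(v)\qquad\text{and}\qquad C\in\mathcal C(v).
\]
We claim that $C\in\mathcal D(v)$. Otherwise, $\inn(C)$ contains a vertex $u$ with $v\prec u$ and $\delta(u)\ge\delta(v)$. The interior of $M(u)$ contains no predecessor of $u$, and hence no predecessor of $v$. Therefore $C\cup M(u)\in\mathcal C(v)$, and its capacity is at least $d(v)-\delta(v)$. By Lemma \ref{lem:sub}(1),
\[
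c(C\cap M(u))\;\le\; c(C)+\bigl(d(u)-\delta(u)\bigr)-\bigl(d(v)-\delta(v)\bigr)\;\le\; c(C)+d(u)-d(v).
\]
Also, $w_F(C\cap M(u))\le w_F(C)$. Adding the two inequalities gives
\[
c(C\cap M(u))+w_F(C\cap M(u))<d(u).
\]
The interior of $C\cap M(u)$ contains $u$, so this cut is violated. Its interior is a subset of $\inn(C)$ and does not contain $v$, because $v\prec u$. This contradicts the choice of $C$ and proves the claim.

It follows that $h_v(\emptyset)\le h_v(F)<d(v)$. So $v$ is active, and $F$ does not satisfy it.
\end{proof}

\subsection{Properties of Nearest Mincuts}
The family $\mathcal D(v)$ is closed under intersection and union. By Lemma \ref{lem:sub}(1), so is the subfamily of its cuts of the least capacity. Hence the following cut exists and is unique. It can be read from the residual graph of a maximum flow.

\begin{definition}[Nearest mincut]
For an active vertex $v$, the \textit{nearest mincut} $N(v)$ is the cut of the least capacity in $\mathcal D(v)$ that is contained in every other such cut. The \textit{region} of $v$ is $A(v)=\inn(N(v))$. The set of links with an endpoint in $A(v)$ is denoted by $L(v)$.
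\end{definition}

\begin{lemma}[\textsc{Locality Property}]\label{lem:local}
For every active vertex $v$, the function $h_v$ is nondecreasing and submodular, and $h_v(F)=h_v(F\cap L(v))$ for all $F\subseteq L$.
\end{lemma}
\begin{proof}
Monotonicity is immediate. Let $C$ and $C'$ attain $h_v(F)$ and $h_v(F')$. We have
\[
w_{F\cup F'}(C\cap C')+w_{F\cap F'}(C\cup C')\le w_F(C)+w_{F'}(C').
\]
Indeed, a link of $F\cap F'$ contributes equally to both sides. A link in exactly one of $F,F'$ contributes to the left side only if its endpoint lies in both interiors. Adding Lemma \ref{lem:sub}(1) gives $h_v(F\cup F')+h_v(F\cap F')\le h_v(F)+h_v(F')$.

For the last statement, let $C\in\mathcal D(v)$. Since $c(C\cup N(v))\ge c(N(v))$, Lemma \ref{lem:sub}(1) gives $c(C\cap N(v))\le c(C)$. Moreover, $w_F(C\cap N(v))\le w_{F\cap L(v)}(C)$. So $h_v(F)\le h_v(F\cap L(v))$, and the reverse inequality holds by monotonicity.
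\end{proof}

The next two lemmas are the counterparts of the disjoint and subset properties in \cite{Bha24}.

\begin{lemma}[\textsc{Disjoint Property}]\label{lem:disjoint}
Let $u$ and $v$ be active vertices with $u\notin A(v)\cup\bd(N(v))$ and $v\notin A(u)\cup\bd(N(u))$. Then $A(u)\cap A(v)=\emptyset$.
\end{lemma}
\begin{proof}
The cut $N(v)\setminus N(u)$ is contained in $N(v)$ and has $v$ in its interior. So it belongs to $\mathcal D(v)$, and its capacity is at least $c(N(v))$. The same holds with $u$ and $v$ exchanged. By Lemma \ref{lem:sub}(2), both bounds hold with equality. Since $N(v)$ is nearest, $N(v)\setminus N(u)=N(v)$. Hence $A(v)$ contains no vertex of $A(u)$.
\end{proof}

\begin{lemma}[\textsc{Subset Property}]\label{lem:subset}
Let $u\ne v$ be active vertices with $u\in A(v)$. Then $\delta(u)<\delta(v)$ and $A(u)\subsetneq A(v)$.
\end{lemma}
\begin{proof}
Since $u\notin B(v)$, we have $v\prec u$ and $\delta(u)<\delta(v)$. Hence $B(v)\cup\{v\}\subseteq B(u)$. It follows that $N(u)\cup N(v)\in\mathcal D(v)$ and $N(u)\cap N(v)\in\mathcal D(u)$. By Lemma \ref{lem:sub}(1), $c(N(u)\cap N(v))\le c(N(u))$. Since $N(u)$ is nearest, $N(u)\subseteq N(v)$. Finally, $v\in A(v)\setminus A(u)$.
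\end{proof}

We can now bound the overlap of the regions.

\begin{lemma}[\textsc{Bounded Overlap}]\label{lem:overlap}
For every $j\in\{1,\dots,k\}$, each vertex lies in the regions of at most $2k-1$ active vertices of deficiency $j$. In an edge-connectivity instance, the regions form a laminar family, and each vertex lies in the region of at most one active vertex of deficiency $j$.
\end{lemma}
\begin{proof}
Suppose the regions of $t$ active vertices of deficiency $j$ have a common vertex. Let $u$ and $v$ be two of these $t$ vertices. By Lemma \ref{lem:subset}, $u\notin A(v)$ and $v\notin A(u)$. So, by Lemma \ref{lem:disjoint}, $u\in\bd(N(v))$ or $v\in\bd(N(u))$. An active vertex $v$ has $c(N(v))\le k-1$. Vertex capacities are at least one, so $|\bd(N(v))|\le k-1$. Counting pairs gives $\binom t2\le t(k-1)$, that is, $t\le 2k-1$.

In an edge-connectivity instance, $c(N(v))\le k-1$ forces $\bd(N(v))=\emptyset$. So $t\le1$. Moreover, by Lemma \ref{lem:disjoint}, two regions $A(u)$ and $A(v)$ can intersect only if $u\in A(v)$ or $v\in A(u)$. They are then nested by Lemma \ref{lem:subset}.
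\end{proof}

\section{An $\Oh(\log k)$-Approximation Algorithm}\label{sec:approx}
We apply Theorem \ref{thm:wolsey} to the constraints of the active vertices. For $F\subseteq L$, define
\begin{equation}\label{eq:g}
g(F)=\sum_{v\text{ active}}\Bigl(\min\{d(v),h_v(F)\}-h_v(\emptyset)\Bigr).
\end{equation}
Algorithm \ref{alg:greedy} gives the complete procedure. It performs at most $|L|$ iterations, and each evaluation of $g$ takes at most $n$ maximum flow computations.

\begin{algorithm}[ht]
\caption{Approximating Star Augmentation}\label{alg:greedy}
\begin{algorithmic}[1]
\State Sort $V$ by nonincreasing demand, and compute $\delta(v)$ for every $v\in V$;
\State Compute $B(v)$ and $h_v(\emptyset)$ for every $v\in V$, and find the active vertices;
\State $F\gets\emptyset$;
\While{$g(F)<g(L)$}
\State Among the links that increase $g$, select $e$ minimizing $\cost(e)/\bigl(g(F\cup\{e\})-g(F)\bigr)$;
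\State $F\gets F\cup\{e\}$;
\EndWhile
\State \Return $F$;
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:g}
The function $g$ is nondecreasing, submodular, and integer-valued, with $g(\emptyset)=0$. A set $F$ is feasible if and only if $g(F)=g(L)$. For every link $e$, we have $g(\{e\})\le 2k^3$, and $g(\{e\})\le k^2$ in an edge-connectivity instance.
\end{lemma}
\begin{proof}
The minimum of a constant and a nondecreasing submodular function is again nondecreasing and submodular. So the first statement follows from Lemma \ref{lem:local}. Since $L$ is feasible, $g(F)=g(L)$ holds exactly when $F$ satisfies every active vertex. So the second statement follows from Lemma \ref{lem:reduction}.

Let $e=(s,x)$. By Lemma \ref{lem:local}, the term of $v$ in $g(\{e\})$ is zero unless $x\in A(v)$. By (\ref{eq:range}), this term is at most $\delta(v)$. Lemma \ref{lem:overlap} now gives
\[
g(\{e\})\le(2k-1)\sum_{j=1}^k j\le 2k^3 .
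\]
In an edge-connectivity instance, it gives $g(\{e\})\le\sum_{j=1}^kj\le k^2$.
\end{proof}

By Theorem \ref{thm:wolsey}, the ratio of Algorithm \ref{alg:greedy} is at most $H(2k^3)\le3\ln k+2$. For edge-connectivity, it is at most $H(k^2)\le 2\ln k+1$. This completes the proof of Theorem \ref{thm:approx}.

\paragraph{Rooted Connectivity Augmentation.}
We use the standard reduction to edges at the root (see \cite{Nut12}). Take an optimal solution, and replace each new edge $(u,v)$ with $u,v\ne s$ by the two edges $(s,u)$ and $(s,v)$. The edge $(u,v)$ contributes to a cut only if one of its endpoints lies in the interior. In that case, one of the two replacements contributes as well. By (\ref{eq:menger}), the result is feasible, and it has at most twice as many edges. More than $k$ parallel copies of an edge are never needed. So we apply Theorem \ref{thm:approx} with $q\equiv1$ and with $k$ links of unit cost and unit capacity at every vertex. This proves Corollary \ref{cor:rooted}.

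\section{Exact Algorithms for Bounded Demands}\label{sec:exact}
In this section, the input is an edge-connectivity instance of size $N$. By Lemma \ref{lem:overlap}, containment of regions arranges the active vertices in a rooted forest $\mathcal T$. Every root-to-leaf path of $\mathcal T$ has at most $k$ vertices. If neither of $u,v$ is an ancestor of the other, then $L(u)\cap L(v)=\emptyset$. By Lemmas \ref{lem:reduction} and \ref{lem:local}, the trees of $\mathcal T$ are independent subproblems.

\subsection{An $N^{\Oh(k^2)}$ Time Deterministic Algorithm}
\begin{lemma}\label{lem:witness}
If $F$ satisfies an active vertex $v$, then some subset of $F\cap L(v)$ with at most $k$ links satisfies $v$.
\end{lemma}
\begin{proof}
Start with the empty set. As long as the current set does not satisfy $v$, Lemma \ref{lem:local} provides a link of $F\cap L(v)$ that increases $h_v$. Add this link. Since $h_v$ is integer-valued and $d(v)\le k$, the process ends within $k$ steps.
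\end{proof}

For an active vertex $v$ and $W\subseteq L$, let $\opt(v,W)$ be the least cost of a set $F$ such that $W\cup F$ satisfies $v$ and all its descendants. Such a set can be taken inside $L(v)$, and the children of $v$ depend on disjoint sets of links. So Lemma \ref{lem:witness} gives
\[
\opt(v,W)=\min_{W'}\Bigl(\cost(W'\setminus W)+\sum_{u\text{ child of }v}\opt(u,W\cup W')\Bigr),
\]
where $W'$ ranges over the subsets of $L(v)$ that satisfy $v$ and have at most $k$ links. The optimum is the sum of $\opt(v,\emptyset)$ over the roots $v$. Since the depth is at most $k$, only sets $W$ with $|W|\le k^2$ arise. Dynamic programming therefore takes $N^{\Oh(k^2)}$ time. This proves Theorem \ref{thm:exact}(1).

\subsection{A $2^{\Oh(k^2)}N^{\Oh(1)}$ Time Randomized Algorithm}
We first express each constraint in linear algebra.

\begin{lemma}\label{lem:linear}
In randomized time polynomial in $N$ and $k$, one can compute subspaces $U_v^0$ and $U_v(e)$ of $\mathbb Q^{d(v)}$, for all active $v$ and all $e\in L$, with the following property. Write $U_v(F)=\sum_{e\in F}U_v(e)$. With high probability, for all $v$ and $F$, the set $F$ satisfies $v$ if and only if $U_v^0+U_v(F)=\mathbb Q^{d(v)}$.
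\end{lemma}
\begin{proof}
Fix $v$. Join $s$ to every vertex of $B(v)$ by an edge of capacity $k$, and lower every capacity that exceeds $k$ to $k$. Then $F$ satisfies $v$ if and only if $d(v)$ units can flow from $v$ to $s$ in this graph together with $F$.

Build a digraph as follows. Each vertex of $V$ has $k$ copies. Each edge $e$ inside $V$ has $w(e)$ nodes, each joined in both directions to all copies of both endpoints. Each edge or link $e=(s,x)$ has $w(e)$ \textit{terminal} nodes, each with an arc from every copy of $x$. A set $Z$ of $d(v)$ new nodes has arcs to all copies of $v$.

An integral flow of value $d(v)\le k$ yields $d(v)$ simple paths, and these visit each vertex at most $k$ times. Conversely, node-disjoint paths in the digraph yield a flow that respects the capacities. So $F$ satisfies $v$ if and only if there are $d(v)$ node-disjoint paths from $Z$ to the terminal nodes of the edges at $s$ and of the links of $F$. Apply Theorem \ref{thm:gammoid} with $\eta=2^{-N}/n$. Let $U_v^0$ be spanned by the vectors of the terminal nodes of the edges at $s$, and $U_v(e)$ by those of the link $e$.
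\end{proof}

Assume from now on that the property in Lemma \ref{lem:linear} holds.

\begin{definition}[Representative family]
A family $\mathcal F$ of subsets of $L'\subseteq L$ \textit{represents} $L'$ if the following holds. For every feasible $F$, there is $F^*\in\mathcal F$ such that $\cost(F^*)\le\cost(F\cap L')$ and $(F\setminus L')\cup F^*$ is feasible.
\end{definition}
The family $\{\emptyset,\{e\}\}$ represents $\{e\}$. If $\mathcal F_1$ and $\mathcal F_2$ represent disjoint sets $L_1$ and $L_2$, then $\{F_1\cup F_2:F_1\in\mathcal F_1,F_2\in\mathcal F_2\}$ represents $L_1\cup L_2$. This follows by making the two replacements in turn.

For an active vertex $v$, partition $L(v)$ into \textit{items}. Each child $u$ of $v$ gives the item $L(u)$, and each remaining link is an item by itself.

\begin{lemma}\label{lem:shrink}
Let $L'$ be a union of items of $v$, and let $\mathcal F$ represent $L'$. A subfamily of at most $2^{k^2}$ sets that represents $L'$ can be computed in time polynomial in $|\mathcal F|$, $N$, and $2^{k^2}$.
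\end{lemma}
\begin{proof}
Let $P$ consist of $v$ and its ancestors, so $|P|\le k$. Every active $u\notin P$ has either $L(u)\subseteq L'$ or $L(u)\cap L'=\emptyset$. Delete from $\mathcal F$ every set that fails to satisfy some active $u$ with $L(u)\subseteq L'$. Such a set cannot serve as $F^*$, so the family still represents $L'$.

For $J\in\mathcal F$ and $a\in P$, let $\omega_a(J)$ be the exterior product of a basis of $U_a(J)$, where the empty product is $1$. It lies in the exterior algebra of $\mathbb Q^{d(a)}$, which has dimension $2^{d(a)}$. So
\[
\omega(J)=\bigotimes_{a\in P}\omega_a(J)
\]
lies in a space of dimension at most $2^{k^2}$. Scan $\mathcal F$ in order of nondecreasing cost. Keep $J$ if $\omega(J)$ is not spanned by the vectors of the sets kept so far. At most $2^{k^2}$ sets are kept, and Gaussian elimination finds them in the stated time.

Let $F$ be feasible, and let $F^*\in\mathcal F$ be a replacement for $F\cap L'$. For each $a\in P$, the subspace $U_a^0+U_a(F\setminus L')$ contains a complement $K_a$ of $U_a(F^*)$ in $\mathbb Q^{d(a)}$. Let $\kappa_a$ be the exterior product of a basis of $K_a$. Let $\phi_a$ be the linear functional that maps $\xi$ to the top-degree coefficient of $\xi\wedge\kappa_a$, and let $\phi=\bigotimes_{a\in P}\phi_a$. Then $\phi(\omega(F^*))\ne0$.

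The vector $\omega(F^*)$ is spanned by the vectors of kept sets of cost at most $\cost(F^*)$. So one such set $J$ has $\phi(\omega(J))\ne0$. This means that $U_a(J)+K_a=\mathbb Q^{d(a)}$ for every $a\in P$. Hence $(F\setminus L')\cup J$ satisfies all vertices of $P$. It satisfies each active $u$ with $L(u)\subseteq L'$ because $J$ does, and every remaining active vertex because $F$ does. By Lemma \ref{lem:reduction}, it is feasible.
\end{proof}

We process $\mathcal T$ from the leaves upward. At a vertex $v$, we combine the families of its items one at a time and apply Lemma \ref{lem:shrink} after each step. No family ever has more than $2^{2k^2}$ sets, and we end with a family that represents $L(v)$. For each root $v$, we select the cheapest member of its family that satisfies all vertices of its tree. The union of the selected sets is an optimal solution. This completes the proof of Theorem \ref{thm:exact}.

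\section{An Almost-Linear Time Algorithm for Unit Costs}\label{sec:unit}
We now consider Source Location for edge-connectivity with unit costs. We delete the isolated vertex $s$ and view a cut as a set $X\subseteq V$. Call $X$ \textit{deficient} if $c(X)<d(v)$ for some $v\in X$. By (\ref{eq:menger}), a set of sources is feasible if and only if it meets every deficient set. Let $T$ be a Gomory--Hu tree of $G$, rooted arbitrarily.

\begin{lemma}\label{lem:subtree}
Every inclusion-minimal deficient set $X$ is connected in $T$.
\end{lemma}
\begin{proof}
Let $v\in X$ have $d(v)>c(X)$. Suppose the tree path from $v$ to some $x\in X$ passes through a vertex $y\notin X$. A lightest edge between $v$ and $y$ defines a $(v,y)$-mincut $Y$ with $v\in Y$ and $x,y\notin Y$. The set $X\cup Y$ also separates $v$ from $y$, so $c(X\cup Y)\ge c(Y)$. By Lemma \ref{lem:sub}(1), $c(X\cap Y)\le c(X)$. So $X\cap Y$ is a deficient proper subset of $X$, a contradiction.
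\end{proof}

Process the vertices of $T$ so that children come before their parent. For a vertex $v$, let $R(v)$ consist of $v$ and the sets $R(u)$ of all children $u$ of $v$ that were not selected. Select $v$ as a source if $R(v)$ contains a deficient set.

\begin{lemma}\label{lem:greedy}
The selected vertices form an optimal solution.
\end{lemma}
\begin{proof}
The sets $R(v)$ of the selected vertices are disjoint, and each contains a deficient set. So no feasible solution is smaller. Suppose some minimal deficient set $X$ contains no selected vertex. By Lemma \ref{lem:subtree}, $X\subseteq R(v)$ for the topmost vertex $v$ of $X$. Then $v$ is selected, a contradiction.
\end{proof}

It remains to implement this rule. Let $\vol(R)$ be the sum, over the vertices of $R$, of one plus the number of incident edges. To \textit{test} a set $R$, contract $V\setminus R$ to a single vertex $t$, which is isolated if $R=V$. Then $R$ contains a deficient set if and only if some $v\in R$ has a $(v,t)$-mincut of capacity less than $d(v)$. One Gomory--Hu tree, of a graph of size $\Oh(\vol(R))$, decides this.

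\begin{lemma}\label{lem:tests}
The selected vertices can be found using tests of total volume $\Oh((m+n)\log^2(m+n))$, and additional time of the same order.
\end{lemma}
\begin{proof}
Decompose $T$ into heavy paths \cite{ST83}, so that every root-to-leaf path meets $\Oh(\log n)$ of them. Process each heavy path $x_1,\dots,x_\ell$, listed from bottom to top, after the paths that hang from it. Let $Q_j$ consist of $x_j$ and the sets $R(u)$ of its unselected children $u$ off the path.

Let $x_i$ be the last vertex selected on the path, with $i=0$ initially. Until the next selection, $R(x_j)$ is the \textit{prefix} $Q_{i+1}\cup\dots\cup Q_j$. Let $\mu$ be the volume of the shortest prefix that contains a deficient set, or of the longest prefix if none does. For $r=0,1,2,\dots$, test the longest prefix of volume at most $2^r$. Stop when a test succeeds or the prefix reaches $x_\ell$. This happens no later than the first $r$ with $2^r\ge\mu$. If the last test succeeded, binary search inside that prefix finds the next selected vertex.

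We have made $\Oh(\log(m+n))$ tests, each of volume less than $2\mu$, and have consumed sets $Q_j$ of total volume $\mu$. A vertex belongs to at most one set $Q_j$ on each heavy path that meets its path to the root. So the values $\mu$ sum to $\Oh((m+n)\log n)$.
\end{proof}

In a test of size more than $n^{\epsilon/4}$, the capacities are polynomial in the size of the test, so Theorem \ref{thm:gh} applies. For a test of size $N\le n^{\epsilon/4}$, the classical construction \cite{GH61} with a cubic time maximum flow algorithm takes $\Oh(N^4)=\Oh(Nn^{3\epsilon/4})$ time. Together with Lemmas \ref{lem:greedy} and \ref{lem:tests}, this completes the proof of Theorem \ref{thm:unit}.

\section{Lower Bound}\label{sec:lower}
Consider a Set Cover instance with elements $1,\dots,r$ and nonempty sets $S_1,\dots,S_\ell$ that cover them. Let $f_i$ be the number of sets that contain $i$, and let $I=\sum_j|S_j|$.

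\paragraph{Construction.}
The vertices are $v$, $t$, a vertex $x_i$ for each element, and a vertex $y_j$ for each set. The edges are $(v,y_j)$ of capacity $|S_j|$, $(v,x_i)$ of capacity $1$, $(x_i,t)$ of capacity $f_i$, and $(x_i,y_j)$ of capacity $1$ whenever $i\in S_j$. The vertex $v$ has demand $k=I+r$, and all other demands are zero. The cost of $t$ is $0$, each $y_j$ costs $1$, and every other vertex costs $\ell+1$.

\begin{lemma}\label{lem:lower}
The set of sources $\{t\}\cup\{y_j:j\in J\}$ is feasible if and only if $\{S_j:j\in J\}$ is a set cover.
\end{lemma}
\begin{proof}
Suppose $J$ gives a cover. We send $k$ units from $v$ to the sources. For $j\in J$, send $|S_j|$ units along $(v,y_j)$. For $j\notin J$ and each $i\in S_j$, send one unit along $v,y_j,x_i,t$. For each element $i$, choose $j\in J$ with $i\in S_j$ and send one unit along $v,x_i,y_j$. No capacity is exceeded.

Suppose an element $i$ is not covered. The set $\{v,x_i\}\cup\{y_j:i\in S_j\}$ contains no source. Its capacity is
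\[
\sum_{j:\,i\notin S_j}|S_j|+(r-1)+\sum_{j:\,i\in S_j}(|S_j|-1)+f_i\;=\;k-1 .
\]
So the demand of $v$ is not met.
\end{proof}

A solution that contains a vertex of cost $\ell+1$ can be replaced by $\{t,y_1,\dots,y_\ell\}$, which is cheaper. So the reduction preserves approximation ratios, and $k\le2I$. For some constant $\beta>0$, Set Cover is NP-hard to approximate within $\beta$ times the logarithm of the instance size \cite{RS97}. This completes the proof of Theorem \ref{thm:lower}.

\section{Conclusion}\label{sec:conclusion}
We have determined, up to a constant factor, the approximability in terms of $k$ of undirected Source Location and Rooted Connectivity Augmentation. For edge-connectivity, Source Location is fixed-parameter tractable in $k$ by a randomized algorithm, and it is solvable in almost-linear time for unit costs.

Three questions remain. The first is the best constant in front of $\ln k$. The second is whether Theorem \ref{thm:exact} can be improved to deterministic $2^{\Oh(k)}N^{\Oh(1)}$ time. The third concerns demands between arbitrary pairs of vertices when the links form a star. For this problem, Kortsarz and Nutov \cite{KN17} give the ratio $\Oh(\log^2k)$. Our proof of Lemma \ref{lem:reduction} uses the fact that every demand has $s$ as one end, and we do not know whether $\Oh(\log k)$ is achievable without it.

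\end{document}
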